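# Two Squads and a Geometric Series: Hats of Many Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Ebert's game, each of $n$ players sees every hat but his own, and either guesses his color or passes. The team needs one correct guess and no wrong ones. Lenstra and Seroussi gave efficient strategies for $q$ colors that lose with probability $O(n^{-c})$, where $c$ is about $1/(e\log q)$ for large $q$. We give a short proof of a stronger statement: an explicit strategy loses with probability at most $12q/n$, for all $n$ and $q$. The players only add and compare residues, and the analysis is the summation of one geometric series. The resulting strong coverings have the least possible size, up to an absolute constant factor.

## 1 Introduction

Each member of a team of $n$ players receives a hat in one of $q\ge 2$ colors, chosen uniformly and independently. Everyone sees all the hats except his own. The players then act simultaneously, each naming a color or passing. They win if somebody names a color and everybody who does so names the color of his own hat. They may agree on a strategy beforehand, but cannot communicate once the hats are on. The two-color game is due to Ebert [1]. We write $P_L$ for the probability of losing.

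If a single player guesses, then $P_L=1-1/q$. The main theorem of Lenstra and Seroussi [2, Sections 3.2 and 3.3] is that a large team can do far better. For each $q$ there are efficiently computable deterministic strategies, or equivalently *strong coverings*, with $P_L=O(n^{-c})$. Their two constructions give, respectively, the exponents

$$c=\log_2\frac{q}{q-1}\qquad\text{and, for } q>5,\qquad c=\Bigl(1-\frac1{2q}\Bigr)\frac{1}{e\log(q-1)}. \tag{1}$$

We prove this theorem in the stronger form

$$P_L\le \frac{12q}{n}\qquad\text{for all } n\ge1,\ q\ge2. \tag{2}$$

Section 2 recalls the relation between strategies and coverings, and the lower bound showing that (2) has the right order. Section 3 describes the strategy and proves (2) directly from the rules of the game. Section 4 treats some variations.

Two ideas are borrowed from the study of Turán systems in hypergraph theory. The device of splitting a set in two and comparing minima across the halves is due to Gao, Kuang, Pikhurko and Wang [3]. Sums of labels modulo an integer also occur there, and go back to Kim and Roush [4] and Frankl and Rödl [5]. What we add is the application to hats, together with a choice of modulus that reduces the analysis to a geometric series.

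## 2 Strategies and Coverings

Let $Q=\{0,1,\ldots,q-1\}$ be the set of colors. A *deterministic strategy* specifies each player's action as a function of the hats he sees. Following [2], a set $C\subseteq Q^n$ is a *strong covering* if each $\mathbf w\notin C$ has a coordinate $i$ such that every change of $w_i$ moves $\mathbf w$ into $C$. We call such a coordinate a *pivot* of $\mathbf w$. For $q=2$, strong coverings are just covering codes of radius one.

The next two facts are from [2]. They serve to interpret (2), and are not needed to prove it.

**Proposition 1** *The sets of losing configurations of deterministic strategies are exactly the strong coverings.*

**Proof.** In a winning configuration some player guesses correctly. If his hat is changed, he makes the same guess and the team loses. So his coordinate is a pivot.

Conversely, given a strong covering $C$, let a player name a color when it is the only one that completes what he sees to a vector outside $C$. On $C$, every guess is wrong. Outside $C$, every guess is right, and the player at a pivot makes one. □

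In particular, $P_L=|C|/q^n$, where $C$ is the losing set.

**Proposition 2** *Every deterministic strategy has $P_L\ge (q-1)/(n+q-1)$.*

**Proof.** Choose a pivot for each $\mathbf w\notin C$, and pair $\mathbf w$ with the $q-1$ elements of $C$ obtained by changing that coordinate. An element of $C$ occurs in at most one pair per coordinate. Hence $(q-1)(q^n-|C|)\le n|C|$. □

## 3 Winning the $q$-ary Game

### 3.1 Two squads

Call one of the colors *red*. Form two squads $A$ and $B$ of $m$ players each, and number the members of each squad $0,1,\ldots,m-1$. Give the squads *offsets* $a,b\in\{0,\ldots,m-1\}$. Residues modulo $m$ are always represented, and compared, as integers in this range.

The *score* of a player is his squad's offset plus the sum of the numbers of the *other* red players in his squad, modulo $m$. Each player can compute his own score, and also every score in the opposite squad. The rule is:

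> Pass if some red player in the opposite squad has a lower score than yours. Otherwise say "red."

**Proposition 3** *If $a$ and $b$ are uniform, and independent of each other and of the hats, then $P_L\le 2q/m$.*

**Proof.** A player of least score always speaks, so the team loses only if a player who is not red speaks. Put

$$s=\Bigl(a+\sum_{i\in A\text{ red}} i\Bigr)\bmod m,\qquad t=\Bigl(b+\sum_{j\in B\text{ red}} j\Bigr)\bmod m .$$

Whatever the hats are, $(s,t)$ is uniform, so it is independent of the hats. Condition on its value.

Every non-red player of $A$ has score $s$. Player $j$ of $B$, if red, has score $(t-j)\bmod m$, and this is less than $s$ for exactly $s$ values of $j$. A wrong guess in $A$ therefore requires that none of these $s$ players be red, which has probability $(1-1/q)^s$. Averaging, the probability of a wrong guess in $A$ is at most

$$\frac1m\sum_{s=0}^{m-1}\Bigl(1-\frac1q\Bigr)^s\le\frac qm .$$

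The same holds for $B$. □

Some fixed pair $(a,b)$ does at least as well as the average. Letting any leftover player pass, we already have a deterministic strategy with $P_L\le 2q/\lfloor n/2\rfloor$ for every $n\ge2$.

### 3.2 An explicit construction

To avoid searching for good offsets, the team can read them off a few spare hats. Let $n=2m+r$, and let the $r$ players outside the squads always pass. Their hats are the base-$q$ digits of an integer $z$, which both squads can see. Define the offsets by $z\bmod m^2=am+b$.

**Proposition 4** *For all $n\ge1$ and $q\ge2$ there is an explicit deterministic strategy with $P_L\le 12q/n$, and hence a strong covering $C\subseteq Q^n$ with $|C|\le 12q^{n+1}/n$. Each player's action, and membership in $C$, can be computed with $O(n)$ arithmetic operations on integers of $O(\log(nq))$ bits.*

**Proof.** The integer $z$ is uniform on $\{0,\ldots,q^r-1\}$ and independent of the squads' hats. Each pair $(a,b)$ thus has probability at most $m^{-2}+q^{-r}$, in place of the $m^{-2}$ assumed in Proposition 3. Consequently,

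$$P_L\le\Bigl(1+\frac{m^2}{q^r}\Bigr)\frac{2q}{m}. \tag{3}$$

If $n\le12q$, any strategy satisfies (2). Otherwise take $m=\lceil n/3\rceil\ge9$. Then $q^r\ge2^{m-2}\ge m^2$, and (3) gives $P_L\le4q/m\le12q/n$.

The offsets are found by Horner's rule modulo $m^2$. Given a squad's sum, each of its scores takes at most one subtraction. A player compares his score with the least red score in the opposite squad, if there is one. Membership in $C$ is decided by making all these comparisons. □

### 3.3 Comparison with earlier constructions

Proposition 4 gives the exponent $c=1$ for every $q$, and by Proposition 2 no construction can have a larger one. It also covers the case in which $q$ grows with $n$. Indeed, both exponents in (1) are at most $1$ and are $O(1/\log q)$, so for either of them

$$P_L\le\min(1,12q/n)\le(12q)^c\,n^{-c}=O(n^{-c}),$$

with an absolute implied constant.

The first construction of [2] applies a binary Hamming parity check matrix to vectors over an abelian group, and converts the resulting covering into a strategy. Its proof is short, but its exponent is only of order $1/q$. The second, stated there without proof, discards the heavy columns of the matrix and adds the light syndromes to the covering. It requires estimates for two binomial tails, which are balanced at the root of an entropy equation, and then an estimate of that root. The argument above uses none of these steps.

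Alon showed by random coding that strategies exist with

$$P_L\le\frac{(q-1)\log n+1}{n}+\Bigl(1-\frac1q\Bigr)^n \tag{4}$$

(see [2, Section 3.3] and [6]). Lenstra and Seroussi asked for an efficient construction attaining (4), and for the gap between (4) and Proposition 2 to be closed. Proposition 4 improves on (4) for all $q$ once $n$ exceeds an absolute constant. With Proposition 2, it shows that the optimal losing probability is $\Theta(\min(1,q/n))$. In the different regime of fixed $n$ and $q\to\infty$, Tantipongpipat [7] gave an asymptotically optimal strategy.

The bare existence of strategies with $P_L=O(q/n)$ can also be extracted from the Turán systems of Pikhurko [8] or of [3], by using one system for each possible number of red hats. This is how [3] obtains asymmetric covering codes in the sense of Cooper, Ellis and Kahng [9]. That route involves random choices on exponentially many sets. The explicit version in [3] is analyzed, through an equidistribution estimate, for sets of fixed size, whereas here about $n/q$ hats are red. By taking the modulus equal to the size of a squad, we make each possible red score belong to exactly one player, so that the independence of the hats is all we need.

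## 4 Variations

**A smaller constant.** Few spare players are really required. For large $n$, take $m=\lfloor(n-\lceil3\log_2n\rceil)/2\rfloor$. Then $m^2/q^r\le1/n$, and (3) gives an explicit strategy with $P_L\le(4+o(1))q/n$, uniformly in $q$. For fixed $q$ the lower bound is $(q-1-o(1))/n$. We do not determine the best constant.

**Unequal color frequencies.** Suppose the hats are independent and each is red with probability $p>0$. The proof of Proposition 3 applies with $p$ in place of $1/q$, and gives $P_L\le2/(pm)$. The number of other colors and their frequencies play no role.

**Short lengths.** At $n=2^k-1$, the first construction of [2] has exactly $P_L=(1-1/q)^k$. This is better than (2) for small $n$, and it is optimal for $q=2$. For completeness we recover this value by writing that construction recursively.

Take $Q=\mathbb Z/q\mathbb Z$ and start from the strong covering $Q\setminus\{0\}$ of $Q^1$. Given a strong covering $C\subseteq Q^n$, let $C'$ consist of the triples $(\mathbf x,\mathbf y,u)\in Q^n\times Q^n\times Q$ with

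$$\mathbf x+\mathbf y\in C\qquad\text{and}\qquad\sigma:=u+x_1+\cdots+x_n\ne0 .$$

The relative size of $C'$ is $1-1/q$ times that of $C$. Consider a triple outside $C'$. If $\mathbf x+\mathbf y\in C$, then $\sigma=0$ and $u$ is a pivot. Otherwise, let $i$ be a pivot of $\mathbf x+\mathbf y$. Then $x_i$ is a pivot of the triple if $\sigma=0$, and $y_i$ is one if $\sigma\neq0$. Thus $C'$ is a strong covering of $Q^{2n+1}$, and the stated value follows by induction on $k$.
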